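\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Single-copy estimation of quantum R\'enyi entropies:\\ Two steps and three regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'enyi entropies of integer order are a standard way to quantify the mixedness and the entanglement of a quantum state. The number of copies needed to estimate them is known when all copies can be measured jointly. When copies are measured one at a time, it has been open for every order $k\ge3$. We show that, in dimension $d$ and for additive error $\eps$, it is
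\[
\frac{d^{3-2/(k-1)}}{\eps^{2/(k-1)}}+\frac{d^{\max\{2,\,5/2-2/k\}}}{\eps}+\frac{d^{1-1/k}}{\eps^2}.
\]
The upper bound holds up to a constant. The lower bound holds up to a factor $\log^3d$ and covers arbitrary adaptive measurements. At fixed accuracy the optimal exponent is therefore $3-2/(k-1)$, whereas the best previous procedure had exponent $3-2/k$. Our procedure carries over a two-step method from local differential privacy: a pilot estimate turns the target into a linear functional, which is then measured directly. We also show that non-adaptive protocols cannot attain this rate at high accuracy.
\end{abstract}

\section{Introduction}

Quantum devices now prepare states that are far too large to be reconstructed in full. Experiments therefore report a few summary quantities. Prominent among these are the R\'enyi entropies
\begin{equation}\label{eq:renyi}
S_k(\rho)=\frac{1}{1-k}\log\tr\rho^k,\qquad k=2,3,\dots,
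\end{equation}
of a $d$-dimensional state $\rho$. They measure how mixed the state is and, for the reduced state of a pure system, how entangled. Joint measurements of many copies of $\rho$ require a large quantum memory. In practice the copies are thus often measured one at a time, and only classical outcomes are kept \citep{vEB,Brydges}.

This paper concerns such \emph{single-copy} protocols. In a \emph{non-adaptive} protocol all measurements are chosen before the experiment starts. In an \emph{adaptive} protocol each measurement may depend on the earlier outcomes. The same distinction arises in local differential privacy, where a privacy mechanism takes the place of the measurement. In that setting \citet{BRS} found that interaction improves the minimax rate for the quadratic functional $\int f^2$. They compute a pilot $\hat f$ from one half of the sample and spend the other half on the single linear functional $f\mapsto\int\hat ff$. Thus one of the two factors is never estimated as a function.

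Our aim is to determine the single-copy complexity of \eqref{eq:renyi} for all $k\ge3$, and this two-step idea turns out to be the right tool. The main contributions are as follows.

\begin{itemize}
\item We construct a protocol with two rounds of measurements that estimates $S_k(\rho)$ to within $\eps$ from a number of copies of order
\begin{equation}\label{eq:rate}
\nn_k(d,\eps):=\frac{d^{3-2/(k-1)}}{\eps^{2/(k-1)}}+\frac{d^{\,2\vee(5/2-2/k)}}{\eps}+\frac{d^{1-1/k}}{\eps^2}.
\end{equation}
For fixed $\eps$ this improves on the $d^{3-2/k}$ copies of \citet{PTTW}, from $d^{7/3}$ to $d^2$ for $k=3$ and from $d^{5/2}$ to $d^{7/3}$ for $k=4$.

\item We prove that every adaptive protocol needs at least a constant times $\nn_k(d,\eps)/\log^3d$ copies. Hence all exponents in \eqref{eq:rate} are optimal, and further rounds save at most logarithmic factors. For $k\ge4$ each of the three terms dominates in some range of $\eps$. For $k=3$ the first two coincide.

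\item We show that non-adaptive protocols need order $d^{2-2/k}/\eps^2$ copies. Adaptivity is therefore necessary for the optimal rate when $\eps=o(d^{-(k+1)/(2k)})$. For $\eps\le d^{-2}$ it saves at least a factor of order $d^{1-1/k}$.
\end{itemize}

\subsection{Background on estimating quantum entropies}

With joint measurements, \citet{AISW} showed that the complexity of \eqref{eq:renyi} is of order $d^{2-2/k}/\eps^{2/k}+d^{1-1/k}/\eps^2$. With single copies, \citet{PTTW} analyzed a non-adaptive U-statistic that uses order
\begin{equation}\label{eq:pttw}
\frac{d^{3-2/k}}{\eps^{2/k}}+\frac{d^{2-2/k}}{\eps^2}
\end{equation}
copies. To our knowledge this was the best upper bound for $k\ge3$, and no matching lower bound was known. At fixed accuracy, the joint-measurement result gives the lower bound $d^{2-2/k}$, and mixedness testing gives $d^{3/2}$ \citep{CHLL}.

The case $k=2$ is the subject of \citet{LW} and is not treated here. \citet{Liu} estimates $\tr\rho^k$ to a fixed \emph{additive} error from order $d^{h/(h+1)}$ single copies, $h=\lceil\log_2k\rceil$, by adaptive filtering with pilot copies. Since $\tr\rho^k$ can be as small as $d^{1-k}$, such a guarantee does not control the entropy, which requires a small \emph{relative} error. Lower bounds for estimating the whole spectrum with joint measurements are given by \citet{FOW}.

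Two-stage measurements are classical in the asymptotic theory of quantum estimation in fixed dimension \citep{GM}. A feature of our procedure, shared with that of \citet{BRS}, is that the pilot is useful even when its noise is far larger than its signal. Gaussian priors and posterior anti-concentration were used in lower bounds against adaptive measurements by \citet{CHLL} and \citet{CHLLS}. Other borrowed tools are credited where they appear.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:NA} treats non-adaptive protocols. Section~\ref{sec:A} presents the two-step procedure and the matching lower bound. The proofs are given in the two appendices.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{States and matrix norms}

Let $\HH$ be the real space of Hermitian $d\times d$ matrices with $\langle A,B\rangle=\tr AB$. A state is a matrix $\rho\in\HH$ with $\rho\succeq0$ and $\tr\rho=1$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\tau=d^{-1}\tr$ for the normalized trace, and $\|A\|_p=\tau(|A|^p)^{1/p}$. Put
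\[
R=d\rho,\qquad F=\tau(R^k),\qquad\text{so that}\qquad S_k(\rho)=\log d-\frac{\log F}{k-1}.
\]
Since $\tau(R)=1$, we have $F\ge1$. Jensen's inequality for $p\le k$ and the monotonicity of $\ell_p$ norms for $p>k$ give
\begin{equation}\label{eq:moments}
\tau(R^p)\le d^{(p/k-1)_+}F^{p/k}\le d^{(p/k-1)_+}F^2,\qquad 0<p\le2k .
\end{equation}

\subsection{Adaptive and non-adaptive measurements}

Call a probability measure $\mu$ on the unit sphere of $\C^d$ \emph{isotropic} if $\int vv^*\mu(dv)=I/d$. It defines a measurement whose outcome $v$ has $\mu$-density $d\,v^*\rho v$. By spectral decomposition of its elements, every positive operator-valued measure is a measurement of this form followed by classical post-processing. In lower bounds we may thus restrict to such measurements.

An adaptive protocol with $n$ copies measures copy $i$ with an isotropic $\mu_i$ that depends on a random seed and on the first $i-1$ outcomes. It returns a function $\hat S$ of the seed and all outcomes. The protocol is non-adaptive if the $\mu_i$ depend on the seed alone.

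\subsection{Copy complexity}

A protocol is \emph{$\eps$-accurate} if, for every state $\rho$, we have $|\hat S-S_k(\rho)|\le\eps$ with probability at least $2/3$. We denote by $n_k^{(A)}(d,\eps)$ and $n_k^{(NA)}(d,\eps)$ the smallest number of copies of an $\eps$-accurate adaptive and non-adaptive protocol, respectively.

\subsection{Further notation}

The integer $k\ge3$ is fixed. The positive constants $c,C$, and those implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$, depend only on $k$. We use $\vee$ and $\wedge$ for maximum and minimum. For $A\in\HH$, the operator $A\otimes A$ on $\HH$ maps $X$ to $\langle A,X\rangle A$. The identity operator on $\HH$ or on one of its subspaces is $\mathrm{Id}$.

\section{Non-adaptive measurement protocols}\label{sec:NA}

The basic non-adaptive measurement takes $\mu$ uniform on the sphere. From its outcomes $v_1,\dots,v_n$ one forms the unbiased estimator
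\begin{equation}\label{eq:pilot}
\hat R=\frac dn\sum_{i=1}^n\big((d+1)v_iv_i^*-I\big)
\end{equation}
of $R$. Its error in operator norm is of order
\[
\sigma:=\sqrt{d^3/n}.
\]
The U-statistic behind \eqref{eq:pttw} replaces each of the $k$ factors of $\tau(R^k)$ by an estimate of this kind. The term with $k$ noise factors then has size $\sigma^k/d$, which gives the first summand of \eqref{eq:pttw}. The term with one noise factor gives the second summand. The next theorem, proved in Appendix~\ref{app:NA}, shows that no non-adaptive protocol avoids the latter.

\begin{theorem}\label{thm:NA}
There are constants $c,\eps_0,d_0>0$, depending only on $k$, such that for $d\ge d_0$ and $0<\eps\le\eps_0$,
\[
n_k^{(NA)}(d,\eps)\ge c\,\frac{d^{2-2/k}}{\eps^2}.
\]
\end{theorem}

We do not determine $n_k^{(NA)}$ in general. The theorem serves to separate the two classes of protocols.

\section{Adaptive measurement protocols}\label{sec:A}

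\subsection{Upper bounds}

Suppose for convenience that $(k+1)n$ copies are available.

In the first step, $k$ groups of $n$ copies yield independent estimates $\hat R_0,\dots,\hat R_{k-1}$ of the form \eqref{eq:pilot}. With the absolute constant $K$ of Proposition~\ref{prop:pilot}, define
\[
P=\hat R_1\cdots\hat R_{k-1},\qquad \tilde R=(\hat R_0-K\sigma I)_+,\qquad B=\tilde R^{k-1},
\]
where $(\cdot)_+$ acts on eigenvalues, and let
\[
O=\tfrac12(P+P^*)+(k-1)B .
\]

In the second step we estimate the linear functional $\rho\mapsto\tr\rho O$. Each of the last $n$ copies is measured in an eigenbasis of $O$, and $\bar Y$ is the average of the observed eigenvalues. The final estimators are
\begin{equation}\label{eq:est}
\hat F=\bar Y-\sum_{j=1}^{k-1}\tau(B\hat R_j),\qquad \hat S=\log d-\frac{\log(\hat F\vee1)}{k-1}.
\end{equation}

For $k=2$ and $B=0$, this would be the direct analogue of the procedure of \citet{BRS}. One factor of $\tau(R^k)$ is supplied by the state itself, so at most $k-1$ noise matrices are multiplied. The terms containing $B$ have mean zero. They act as a control variate that cancels the first-order noise coming from the large eigenvalues of $R$.

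\begin{theorem}\label{thm:UB}
Let $d\ge2$ and $n\ge d^2$. For every state there is an event of probability at least $0.9$, determined by $\hat R_0$, on which
\[
\E\Big[\Big(\frac{\hat F}{F}-1\Big)^2\,\Big|\,\hat R_0\Big]\lesssim\frac{\sigma^{2k-2}}{d^2}+\frac{\sigma^4\,d^{(1-4/k)_+}}{d^2}+\frac{d^{1-1/k}}{n}.
\]
Consequently, $n_k^{(A)}(d,\eps)\le C\,\nn_k(d,\eps)$ for all $0<\eps\le1$.
\end{theorem}

The proof is in Section~\ref{app:UB}.

\subsection{Lower bounds}

The two-step procedure is optimal, up to logarithmic factors, among protocols with any number of rounds. The following theorem is proved in Section~\ref{app:LB}.

\begin{theorem}\label{thm:LB}
There are constants $c,\eps_0,d_0>0$, depending only on $k$, such that for $d\ge d_0$ and $0<\eps\le\eps_0$,
\[
n_k^{(A)}(d,\eps)\ge c\,\frac{\nn_k(d,\eps)}{\log^3d}.
\]
\end{theorem}

The main difficulty is the first term of \eqref{eq:rate}. We have to show that adaptivity can remove one of the $k$ noise factors but not a second one. To do so, we simulate the measurements by scalar Gaussian observations and add a Gaussian matrix to the state. We then move along a family of priors whose moments of order less than $k$ stay fixed. The leading term in the advantage of any test is a stochastic integral of a matrix martingale of degree $k-1$ against the posterior mean. Isotropy keeps the integrand small in operator norm. The quadratic variation of the posterior mean cannot exceed the prior variance in any direction, however often that direction is measured. Together these facts give the exponent $k-1$.

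The second term of \eqref{eq:rate} comes from the curvature of $F$ in directions that the measurements have not resolved. The third term is classical and is already present for joint measurements.

\appendix

\section{Proofs of Section~\ref{sec:NA} (non-adaptive protocols)}\label{app:NA}

\subsection{Proof of Theorem~\ref{thm:NA}}

For a unit vector $\psi$ let
\[
\rho_{p,\psi}=p\,\psi\psi^*+\frac{1-p}{d-1}(I-\psi\psi^*),\qquad p_0=d^{1/k-1}.
\]
For this state, $F=d^{k-1}p^k+(1-p)^k(d/(d-1))^{k-1}$. If $d$ is large, then on $[p_0,2p_0]$ we have $F\le2^k+2$ and $\partial_pF\ge k/p_0-2k\ge1/p_0$. Hence, for a suitable $C$ and small $\eps_0$,
\begin{equation}\label{eq:twopoint}
p_1:=p_0(1+C\eps)\le2p_0\qquad\text{and}\qquad|S_k(\rho_{p_1,\psi})-S_k(\rho_{p_0,\psi})|>2\eps .
\end{equation}
Under these two states, the transcripts of an $\eps$-accurate protocol are at total variation distance at least $1/3$. By Pinsker's inequality their Kullback--Leibler divergence is at least $2/9$, for every $\psi$.

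Under $\rho_{p,\psi}$ the $i$-th outcome has $\mu_i$-density
\[
1+\frac{dp-1}{d-1}\big(d|v^*\psi|^2-1\big)\ge\frac12 .
\]
The outcomes of a non-adaptive protocol are independent given the seed. Bounding each divergence by the $\chi^2$-divergence gives
\[
\frac29\le8(p_1-p_0)^2\sum_{i=1}^n\E\int\big(d|v^*\psi|^2-1\big)^2\mu_i(dv).
\]
Now average over $\psi$ uniform on the sphere. The $\mu_i$ do not depend on $\psi$, and the integrand has mean $(d-1)/(d+1)$ for every $v$. Thus $np_0^2\eps^2\gtrsim1$. \qed

\section{Proofs of Section~\ref{sec:A} (adaptive protocols)}

\subsection{Concentration of the pilot estimator}

The variance bound and the operator norm bound below are known \citep{HKP,GKKT}. We include the short arguments.

\begin{proposition}\label{prop:pilot}
Let $N,N_1,N_2,\dots$ be independent copies of $\hat R-R$. Then $\E N=0$, and the following hold.
\begin{itemize}
\item[(i)] $\E|\tau(AN)|^2\le3\sigma^2d^{-2}\|A\|_2^2$ for every complex matrix $A$.
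\item[(ii)] For $b_0,\dots,b_j\ge0$ with sum $b$, we have $\E\|R^{b_0}N_1R^{b_1}\cdots N_jR^{b_j}\|_2^2\le(3\sigma^2)^j\tau(R^{2b})$.
\item[(iii)] There is an absolute constant $K$ such that $\|N\|\le K\sigma$ with probability at least $0.9$ whenever $n\ge d$.
\end{itemize}
\end{proposition}

\begin{proof}
The second and third moments of the uniform measure give $\E[(d+1)vv^*]=I+\rho$ and, for traceless $A\in\HH$,
\[
\E\big[((d+1)v^*Av)^2\big]=\frac{d+1}{d+2}\big(\tr A^2+2\tr\rho A^2\big)\le3\|A\|_F^2 .
\]
Since $\tr N=0$, we obtain $\E|\tr AN|^2\le3d^2\|A\|_F^2/n$ for all $A\in\HH$. The same bound follows for complex $A$ by splitting into Hermitian and skew-Hermitian parts. This is (i).

Applying (i) to each entry of $ANA'$ gives $\E\|ANA'\|_2^2\le3\sigma^2\|A\|_2^2\|A'\|_2^2$. By induction, the left side of (ii) is at most $(3\sigma^2)^j\prod_i\tau(R^{2b_i})$. By Jensen's inequality the product is at most $\tau(R^{2b})$.

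For a unit vector $x$, H\"older's inequality bounds $\E|v^*x|^{2j}$ by $d$ times the uniform average of $|v^*x|^{2j+2}$. Hence $(d+1)|v^*x|^2$ has $j$-th moment at most $(j+1)!$. Bernstein's inequality and a union bound over a $1/4$-net of the sphere with at most $9^{2d}$ points prove (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:UB}}\label{app:UB}

Write $N_j=\hat R_j-R$. We condition on $\hat R_0$ throughout and assume that $\|N_0\|\le K\sigma$.

We have $\hat R_0-K\sigma I\preceq R$ and $R\succeq0$. By Weyl's inequality, the ordered eigenvalues of $\tilde R$ are at most those of $R$. In particular, $\|\tilde R\|_p\le\|R\|_p$ for all $p$. The eigenvalues of $\hat R_0$ are at least $-K\sigma$, so $\|\tilde R-\hat R_0\|\le K\sigma$ and $\|\tilde R-R\|\le2K\sigma$. H\"older's inequality for Schatten norms now yields
\begin{equation}\label{eq:B}
\|R^{k-1}-B\|_2^2=\Big\|\sum_{j=0}^{k-2}R^j(R-\tilde R)\tilde R^{k-2-j}\Big\|_2^2\lesssim\sigma^2\tau(R^{2k-4}),
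\qquad\tau(RB^2)\le\tau(R^{2k-1}).
\end{equation}

Given the first step, $\hat F$ has mean
\[
F_1:=\operatorname{Re}\tau(RP)-\sum_{j=1}^{k-1}\tau(BN_j).
\]
Expanding $P=(R+N_1)\cdots(R+N_{k-1})$ gives
\[
F_1-F=\sum_{j=1}^{k-1}\tau\big((R^{k-1}-B)N_j\big)+\operatorname{Re}\sum_{j=2}^{k-1}U_j,
\]
where $U_j$ collects the terms of $\tau(RP)$ with exactly $j$ noise factors. By Proposition~\ref{prop:pilot}(i) and \eqref{eq:B}, the first sum has second moment $O(\sigma^4\tau(R^{2k-4})/d^2)$. In each term of $U_j$, apply (i) to one noise factor conditionally on the others, and then apply (ii). This gives $\E|U_j|^2\lesssim\sigma^{2j}\tau(R^{2k-2j})/d^2$. For $2\le j\le k-1$ and $x\ge0$ we have $\sigma^{2j}x^{2k-2j}\le\sigma^4x^{2k-4}+\sigma^{2k-2}x^2$. Therefore
\begin{equation}\label{eq:first}
\E(F_1-F)^2\lesssim\frac{\sigma^4\tau(R^{2k-4})+\sigma^{2k-2}\tau(R^2)}{d^2}.
\end{equation}

Given the first step, the variance of $\hat F$ is at most $\tr(\rho O^2)/n=\|R^{1/2}O\|_2^2/n$. Expand $R^{1/2}P$ and $R^{1/2}P^*$, and use (ii) and \eqref{eq:B}, to get
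\begin{equation}\label{eq:second}
\E(\hat F-F_1)^2\lesssim\frac1n\sum_{j=0}^{k-1}\sigma^{2j}\tau(R^{2k-1-2j})\lesssim\frac{\tau(R^{2k-1})+\sigma^{2k-2}}{n}.
\end{equation}
In the last step we again bounded the intermediate terms by the two extreme ones and used $\tau(R)=1$. The risk bound follows from \eqref{eq:first}, \eqref{eq:second}, \eqref{eq:moments} and $n\ge d^2$.

If $n\ge C\nn_k(d,\eps)$ with $C$ large, then $n\ge d^2$ and the conditional risk is at most $\eps^2/40$. By Markov's inequality, $|\hat F/F-1|\le\eps/2$ with overall probability at least $0.81$. Since $F\ge1$, this implies $|\hat S-S_k(\rho)|\le\eps$. \qed

\subsection{Reduction to a Gaussian experiment}

Given $n$, set
\[
T=400n,\qquad\eta^2=\frac1{8\log(100T)} .
\]
A \emph{Gaussian experiment} has an unknown parameter $\Delta\in\HH$. At each step $t=1,\dots,T$, the statistician chooses $A_t\in\HH$ using the past and auxiliary randomness. The observation is $y_t=\langle A_t,\Delta\rangle+\eta\xi_t$, where the $\xi_t$ are independent standard normal variables.

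The rule for choosing $A_t$ does not involve $\Delta$. Hence a prior $\mathcal N(X,\gamma^2\mathrm{Id})$ on a subspace $\mathcal E\subseteq\HH$ leads to a Gaussian posterior with covariance
\begin{equation}\label{eq:post}
(\gamma^{-2}\mathrm{Id}+J)^{-1},\qquad J=\eta^{-2}\sum_{t=1}^T\Pi_{\mathcal E}A_t\otimes\Pi_{\mathcal E}A_t,
\end{equation}
where $\Pi_{\mathcal E}$ is the orthogonal projection onto $\mathcal E$.

For an invertible state $\rho_0$ and $\|\Delta\|\le1/2$, let $\rho_\Delta$ be the state proportional to $\rho_0^{1/2}(I+\Delta)\rho_0^{1/2}$.

\begin{proposition}\label{prop:sim}
For every adaptive protocol with $n$ copies there is a Gaussian experiment, defined for all $\Delta\in\HH$, with the following properties. Each $A_t$ is a rank-one projection with conditional mean $\rho_0$ given the past. If $\|\Delta\|\le1/2$, the output is within total variation distance $0.02$ of the output of the protocol on $\rho_\Delta$.
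\end{proposition}

\begin{proof}
We use rejection sampling. When the protocol requests the measurement $\mu$, draw $v$ with $\mu$-density $d\,v^*\rho_0v$ and put
\[
A_t=\frac{\rho_0^{1/2}vv^*\rho_0^{1/2}}{v^*\rho_0v}.
\]
This projection has mean $\rho_0$ by isotropy. Accept $v$ with probability $(1+y_t)/2$, clipped to $[0,1]$. An accepted $v$ is passed to the protocol, and after a rejection we try the same $\mu$ again. If fewer than $n$ vectors are accepted in $T$ trials, the output is arbitrary.

Let $\|\Delta\|\le1/2$. Consider an ideal sampler that accepts with probability exactly $(1+\langle A_t,\Delta\rangle)/2\ge1/4$. Its accepted vectors have $\mu$-density proportional to $v^*\rho_\Delta v$, as required. It needs at most $4n$ trials on average, so it exceeds $T$ trials with probability at most $0.01$. Given $v$, the actual and the ideal acceptance probabilities differ by at most
\[
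\tfrac12\E\big(\eta|\xi_t|-\tfrac12\big)_+\le e^{-1/(8\eta^2)}=\frac1{100T}.
\]
Coupling the two samplers trial by trial proves the claim.
\end{proof}

\subsection{Derivatives of the acceptance probability}

Let $(E_\alpha)$ be an orthonormal basis of $\HH$, with directional derivatives $\partial_\alpha$. Define the matrix of differential operators $\nabla=\sum_\alpha E_\alpha\partial_\alpha$. For a smooth function $g:\HH\to\R$ put
\[
\Gamma_l=d^{-l}\nabla^lg=d^{-l}\sum_{\alpha_1,\dots,\alpha_l}E_{\alpha_1}\cdots E_{\alpha_l}\,\partial_{\alpha_1}\cdots\partial_{\alpha_l}g .
\]
In this subsection,
\begin{equation}\label{eq:G}
a=\frac1{20k},\qquad\gamma^2=\frac{a^2}{d},\qquad G\sim\mathcal N(0,\gamma^2\mathrm{Id})\text{ on }\HH,\qquad L=k+\lceil2\log_2d\rceil .
\end{equation}

\begin{proposition}\label{prop:deriv}
Let $d$ be large and $n\le d^5$. Consider a Gaussian experiment in which $\|A_t\|_F\le1$ and $\sum_tA_t^2\preceq(2T/d)I$ always hold. Let $f\in[0,1]$ be a function of its transcript, and let $g(X)$ be the expectation of $f$ when $\Delta=X+G$. Then, with $\delta=C\sqrt{n/d^3}\,\log d$ for a suitable $C$,
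\[
\|\Gamma_l(X)\|\le\delta^l\qquad\text{and}\qquad|\tr\Gamma_l(X)|\lesssim l\,\delta^{l-1}\log d
\]
for all $X\in\HH$ and $2\le l\le L$.
\end{proposition}

\begin{proof}
The function $g$ is a Gaussian convolution of a bounded function, so it has bounded derivatives of all orders. Fix $X$, take all expectations under $\Delta=X+G$, and let $G'$ be an independent copy of $G$. A shift of the Gaussian density gives
\[
g(X+U)=\E\big[f\,e^{\langle U,G\rangle/\gamma^2-\|U\|_F^2/(2\gamma^2)}\big]=\E\big[f\,e^{\tr U(G+iG')/\gamma^2}\big].
\]
Differentiating at $U=0$, we obtain
\begin{equation}\label{eq:hermite}
\Gamma_l(X)=a^{-2l}\,\E[f\,H_l(G)],\qquad H_l(G):=\E_{G'}(G+iG')^l .
\end{equation}

\emph{The posterior process.} Realize $y_t$ as $Y_t-Y_{t-1}$, where $dY_r=\langle A_{\lceil r\rceil},\Delta\rangle\,dr+\eta\,dw_r$ and $w$ is a Brownian motion. Let $\mathcal F_r$ be generated by the path of $Y$ and the auxiliary randomness up to time $r$. Given $\mathcal F_r$, the matrix $G$ has law $\mathcal N(m_r,\Sigma_r)$, where
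\[
\Sigma_r=(\gamma^{-2}\mathrm{Id}+J_r)^{-1},\qquad J_r=\eta^{-2}\int_0^rA_{\lceil s\rceil}\otimes A_{\lceil s\rceil}\,ds .
\]
Apply the Kalman--Bucy equations on each unit interval, conditionally on the past. With the innovation Brownian motion $\tilde w$, they read
\[
m_r=\int_0^rb_s\,d\tilde w_s,\qquad b_s=\eta^{-1}\Sigma_sA_{\lceil s\rceil}\in\HH,\qquad Q_r:=\gamma^2\mathrm{Id}-\Sigma_r=\int_0^rb_s\otimes b_s\,ds .
\]
Since $\gamma^2-(\gamma^{-2}+x)^{-1}\le\gamma^2\wedge\gamma^4x$ for $x\ge0$, and $\gamma\le\eta$ for large $d$,
\begin{equation}\label{eq:Q}
Q_T\preceq\gamma^2\mathrm{Id},\qquad Q_T\preceq\gamma^4J_T,\qquad\|b_s\|_F\le\gamma^2/\eta\le\gamma .
\end{equation}

Define the square integrable $\HH$-valued martingale $M_r^{(l)}=\E[H_l(G)\mid\mathcal F_r]$. Given $\mathcal F_r$, write $G=m_r+Z$ and $G'=Z'+\Xi_r$, where $Z,Z'\sim\mathcal N(0,\Sigma_r)$ and $\Xi_r\sim\mathcal N(0,Q_r)$ are independent. We have $\E e^{\tr U(Z+iZ')}=1$ for all $U$, so adding $Z+iZ'$ to the argument of a polynomial does not change its mean. Thus
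\begin{equation}\label{eq:wick}
M_r^{(l)}=\E_{\Xi_r}(m_r+i\,\Xi_r)^l .
\end{equation}
In particular, $M_0^{(l)}=0$ for $l\ge1$.

\emph{The operator norm.} The linear map sending a covariance operator $Q$ to $\E\Xi^2$, where $\Xi\sim\mathcal N(0,Q)$, preserves the semidefinite order. It sends $A\otimes A$ to $A^2$. By the second bound in \eqref{eq:Q},
\[
\int_0^Tb_s^2\,ds=\E[\Xi_T^2\mid\mathcal F_T]\preceq\frac{\gamma^4}{\eta^2}\sum_tA_t^2\preceq\nu I,\qquad\nu:=\frac{2a^4T}{\eta^2d^3}.
\]
Apply Lemma~\ref{lem:matrix} to $m_T$ and, conditionally on $\mathcal F_T$, to $\Xi_T$. For $1\le l\le L$, formula \eqref{eq:wick} gives
\begin{equation}\label{eq:op}
\big(\E\|M_T^{(l)}\|^2\big)^{1/2}\le\big(\E(\|m_T\|+\|\Xi_T\|)^{2l}\big)^{1/2}\le\big(C\sqrt{\nu\log d}\big)^l\le(a^2\delta)^l,
\end{equation}
where we used $\eta^{-2}\lesssim\log d$. By \eqref{eq:hermite}, $\Gamma_l(X)=a^{-2l}\E[fM_T^{(l)}]$. The first assertion follows.

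\emph{The trace.} By \eqref{eq:wick}, $\tr M_r^{(l)}$ is a polynomial in $(m_r,Q_r)$ whose gradient in $m_r$ is $lM_r^{(l-1)}$. It is a martingale, so the finite variation part in It\^o's formula vanishes, and
\[
\tr M_T^{(l)}=l\int_0^T\langle M_r^{(l-1)},b_r\rangle\,d\tilde w_r .
\]
Let $l\ge2$. The It\^o isometry, Lemma~\ref{lem:dyadic} with the first and third bounds in \eqref{eq:Q}, and \eqref{eq:op} yield
\[
\E\big(\tr M_T^{(l)}\big)^2\lesssim l^2\gamma^2(\log T)^2\,\E\|M_T^{(l-1)}\|_F^2\lesssim l^2\gamma^2d\,(\log d)^2(a^2\delta)^{2l-2}.
\]
Since $\gamma^2d=a^2$ and $|\tr\Gamma_l(X)|\le a^{-2l}\E|\tr M_T^{(l)}|$, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LB}}\label{app:LB}

Fix an $\eps$-accurate adaptive protocol with $n$ copies. The quantity $\nn_k(d,\eps)$ is of the order of the largest of
\[
\nn_1=\frac{d^3}{(d\eps)^{2/(k-1)}},\qquad\nn_2=\frac{d^3}{d\eps},\qquad\nn_3=\frac{d^{5/2-2/k}}{\eps},\qquad\nn_4=\frac{d^{1-1/k}}{\eps^2}.
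\]

\paragraph{The classical term.} The two states in \eqref{eq:twopoint} commute. Any protocol on them is therefore a post-processing of $n$ independent draws from their eigenvalue distributions. The divergence between these samples is at most $n(p_1-p_0)^2/(p_0(1-p_0))\lesssim np_0\eps^2$. Hence $n\gtrsim\nn_4$, as in \citet{AISW}.

If $\eps\le d^{-2}$, then $\nn_4$ is the largest term and we are done. Otherwise $\nn_1,\nn_2,\nn_3\le d^5$, and we may assume that $n\le d^5$. We may also add unused copies to ensure $n\ge d^{3/2}$, because $d^{3/2}=o(\nn_2/\log^3d)$.

\paragraph{The term of order $k-1$.} We prove that
\begin{equation}\label{eq:L1}
n\gtrsim\nn_1/\log^3d\qquad\text{if }1/d\le\eps\le\eps_0 .
\end{equation}
Take $\rho_0=I/d$, and let $a,G,L$ be as in \eqref{eq:G}. Let $z_1,\dots,z_{kd}$ be independent complex Gaussian vectors with $\E z_jz_j^*=I$, independent of $G$. For $\phi\in\R$ define
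\[
\Delta_\phi=W_\phi+G,\qquad W_\phi=\frac1d\sum_{j=1}^{kd}\lambda_j(\phi)z_jz_j^*,\qquad\lambda_j(\phi)=a\cos\frac{\phi+2\pi j}{k}.
\]
The weights form a level set of a Chebyshev polynomial, a standard device for matching moments. Let $s_l(\phi)=d^{-1}\sum_j\lambda_j(\phi)^l$. Expanding the cosines in exponentials shows that $s_1=0$ and
\begin{equation}\label{eq:power}
s_l'=0\quad(l<k),\qquad s_k'=-ka^k2^{1-k}\sin\phi,\qquad|s_l'|\le l\quad(l\ge1).
\end{equation}

Let $g:\HH\to\R$ be smooth with derivatives of polynomial growth. The chain rule gives
\[
\frac{d}{d\phi}\E g(W_\phi)=\sum_j\lambda_j'\,\E[z_j^*\Gamma_1(W_\phi)z_j].
\]
For a standard complex Gaussian variable $\zeta$, integration by parts reads $\E[\bar\zeta\,\Phi]=\E[\partial\Phi/\partial\zeta]$. Apply this to each coordinate of $z_j$, and note that $z_j$ contributes $\lambda_jz_j^*E_\alpha z_j/d$ to $\langle E_\alpha,W_\phi\rangle$. We obtain
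\[
\E[z_j^*\Gamma_l(W_\phi)z_j]=\E\tr\Gamma_l(W_\phi)+\lambda_j\,\E[z_j^*\Gamma_{l+1}(W_\phi)z_j].
\]
Iterating this identity and using \eqref{eq:power} gives
\begin{equation}\label{eq:flow}
\frac{d}{d\phi}\E g(W_\phi)=d\sum_{l=k}^{L-1}\frac{s_l'}{l}\,\E\tr\Gamma_l(W_\phi)+\sum_j\lambda_j'\lambda_j^{L-1}\,\E[z_j^*\Gamma_L(W_\phi)z_j].
\end{equation}

We first use \eqref{eq:flow} to separate the entropies. Put $\bar F(\phi)=\E\tau((I+\Delta_\phi)^k)$ and take $g(X)=\E\tau((I+X+G)^k)$. This is a polynomial of degree $k$, so only the term $l=k$ remains:
\[
\bar F'=\kappa\,s_k',\qquad\kappa=\frac{\tr(\nabla^k)\,\tr X^k}{k\,d^k}.
\]
The operator $\nabla_{ij}$ maps the entry $X_{ji}$ to $1$ and every other entry to $0$. The numerator of $\kappa$ is thus a sum of nonnegative terms, one for each matching of the $k$ derivatives with the $k$ factors. The $k$ matchings that reverse the cyclic order contribute $d^k$ each. Hence $\kappa\ge1$.

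Let $\mathsf Z$ be the matrix with columns $z_j$. By the standard norm bounds for Gaussian matrices, $\|G\|$ and $\|\mathsf Z\|/\sqrt d$ have bounded moments of every fixed order. Moreover, with probability tending to one,
\[
\|\Delta_\phi\|\le3a+a(2+\sqrt k)^2\le\tfrac12 .
\]
For $j\in\{1,k\}$, the Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}\tau\big((I+\Delta_\phi)^j\big)\lesssim\E\Big[\|I+\Delta_\phi\|^{2j-2}\Big(\frac{\gamma^2}{d}+\frac{\|\mathsf Z\|_F^2}{d^4}\Big)\Big]\lesssim\frac1{d^2}.
\]
It follows that $\bar F\asymp1$. Since $\E\tau(I+\Delta_\phi)=1$, we have with probability at least $0.99$ both $\|\Delta_\phi\|\le1/2$ and
\[
S_k(\rho_{\Delta_\phi})=\log d-\frac{\log\bar F(\phi)}{k-1}+O(1/d).
\]
Choose $\phi_\pm=\pi/2\pm C_1\eps$, with $C_1$ a large constant and $\eps_0\le1/C_1$. By \eqref{eq:power} and $\kappa\ge1$, we have $\bar F(\phi_-)-\bar F(\phi_+)\ge cC_1\eps$. As $\eps\ge1/d$, the two typical ranges of the entropy are more than $2\eps$ apart.

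Next, simulate the protocol by Proposition~\ref{prop:sim}. Each $A_t$ is a projection with conditional mean $I/d$, so $e^{A_t}$ has conditional mean $(1+(e-1)/d)I$. The Golden--Thompson inequality gives $\E\tr\exp(\sum_tA_t)\le d\,e^{(e-1)T/d}$. Therefore $\|\sum_tA_t\|>2T/d$ has probability at most $d\,e^{-(3-e)T/d}\le0.01$. Replace $A_t$ by $0$ from the first step at which the partial sum would exceed this bound. The modified experiment satisfies the assumptions of Proposition~\ref{prop:deriv}.

Let $f$ be the test that compares the simulated output with the midpoint of the gap between the two entropy ranges. Under either prior it is correct with probability at least $0.99(2/3-0.03)>0.6$. The function $g$ of Proposition~\ref{prop:deriv} thus satisfies
\begin{equation}\label{eq:adv}
|\E g(W_{\phi_+})-\E g(W_{\phi_-})|\ge0.2 .
\end{equation}
Suppose that $\delta\le1/2$. We have $\sum_j|\lambda_j'\lambda_j^{L-1}|\le d$ and $\E\|z_j\|^2=d$. So \eqref{eq:flow}, \eqref{eq:power} and Proposition~\ref{prop:deriv} imply
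\[
\Big|\frac{d}{d\phi}\E g(W_\phi)\Big|\lesssim d\log d\sum_{l\ge k}l\,\delta^{l-1}+d^2\delta^L\lesssim\delta^{k-1}d\log d .
\]
With \eqref{eq:adv} this gives $\delta\gtrsim(\eps d\log d)^{-1/(k-1)}$. The same inequality is trivial if $\delta>1/2$. Recalling that $\delta=C\sqrt{n/d^3}\log d$ and $2/(k-1)\le1$, we arrive at \eqref{eq:L1}.

\paragraph{The second-order terms.} For $R\succeq0$ and $U\in\HH$,
\begin{equation}\label{eq:hess}
\frac{d^2}{dt^2}\tr(R+tU)^k\Big|_{t=0}=k\sum_{j=0}^{k-2}\tr(R^jUR^{k-2-j}U)\ge\tr(R^{k-2}U^2),
\end{equation}
because every summand is nonnegative. We apply Lemma~\ref{lem:anti} twice. Its condition on $\|G\|$ holds in both cases when $\gamma^2\le c/d$.

First let $\rho_0=I/d$, and let $\mathcal E$ consist of the traceless matrices. Then $D=d^2-1$ and $\beta=1$, and \eqref{eq:hess} allows $h\asymp1/d$. Taking $\gamma^2=\eta^2D/(200T\beta)\wedge c/d$, we obtain
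\begin{equation}\label{eq:L2}
\eps\gtrsim\frac{d^2}{n\log d}\wedge\frac1d .
\end{equation}

Second, let $\rho_0=\operatorname{diag}(p_0,q,\dots,q)$, with $p_0=d^{1/k-1}$ and $q=(1-p_0)/(d-1)\in[\frac1{2d},\frac1d]$. Let
\[
\mathcal E=\{e_1x^\top+xe_1^\top:\ x\in\R^d,\ x_1=0\},\qquad D=d-1 .
\]
For a unit vector $u$ we have $\|\Pi_{\mathcal E}uu^*\|_F^2\le2|u_1|^2$, so we may take $\beta=2p_0$. For $\Delta\in\mathcal E$ with $\|\Delta\|\le1/2$, the matrix
\[
R=d\rho_\Delta=d\rho_0+d\sqrt{p_0q}\,\Delta
\]
satisfies $0\preceq R\preceq\frac32d\rho_0$, whence $F\le2(3/2)^k$. Every $U\in\mathcal E$ with $\|U\|_F=1$ has $U^2\succeq e_1e_1^\top/2$. By Jensen's inequality, $(R^{k-2})_{11}\ge R_{11}^{k-2}=(dp_0)^{k-2}$. Thus \eqref{eq:hess} allows
\[
h\asymp d^{-1}\cdot d^2p_0q\cdot(dp_0)^{k-2}\asymp d^{-1/k}.
\]
The same choice of $\gamma$ as before now gives
\begin{equation}\label{eq:L3}
\eps\gtrsim\frac{d^{5/2-2/k}}{n\log d}\wedge d^{-1/2-1/k}.
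\end{equation}

\paragraph{Conclusion.} We first check that $n\gtrsim(\nn_1\vee\nn_2)/\log^3d$. For $\eps\ge1/d$ we have $\nn_1\ge\nn_2$, and \eqref{eq:L1} applies. For $\eps\le c/d$ with $c$ small we have $\nn_2\ge\nn_1$, and \eqref{eq:L2} applies. In between, both terms are of order $d^3$, and we use \eqref{eq:L1} at accuracy $1/d$.

It remains to treat $\nn_3$. If $\eps\le c\,d^{-1/2-1/k}$, then \eqref{eq:L3} gives $n\gtrsim\nn_3/\log d$. For larger $\eps$ we have $\nn_3\lesssim\nn_1$. Indeed, $\nn_3/\nn_1$ is a nonpositive power of $\eps$ times a function of $d$, and at $\eps=d^{-1/2-1/k}$,
\[
\nn_3=d^{3-1/k}\le d^{3-\frac{k-2}{k(k-1)}}=\nn_1 .
\]
This completes the proof. \qed

\subsection{Auxiliary lemmas}

The first lemma is a continuous-time form of the matrix martingale bound of \citet{Tropp}.

\begin{lemma}\label{lem:matrix}
Let $m_r=\int_0^rb_s\,dw_s$, where $w$ is a Brownian motion and $b$ is bounded, predictable and $\HH$-valued. If $\int_0^Tb_s^2\,ds\preceq\nu I$, then
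\[
(\E\|m_T\|^j)^{1/j}\le C\sqrt{\nu(j+\log d)},\qquad j\ge1 .
\]
The same bound holds for a centered Gaussian matrix $\Xi\in\HH$ with $\E\Xi^2\preceq\nu I$.
\end{lemma}

\begin{proof}
For $\theta\in\R$ put $X_r=\theta m_r-\frac{\theta^2}2\int_0^rb_s^2\,ds$. In an eigenbasis of $X_r$ with eigenvalues $x_i$, the It\^o drift of $\tr e^{X_r}$ is
\[
\frac{\theta^2}2\sum_{i,i'}|(b_r)_{ii'}|^2\Big(\int_0^1e^{ux_i+(1-u)x_{i'}}du-\frac{e^{x_i}+e^{x_{i'}}}2\Big)\le0 .
\]
Hence $\E\tr e^{X_T}\le d$, and by monotonicity of the trace exponential, $\E\tr e^{\theta m_T}\le d\,e^{\theta^2\nu/2}$. Chernoff's bound shows that $\|m_T\|>x$ has probability at most $2d\,e^{-x^2/(2\nu)}$. Integrating this tail gives the moments. A Gaussian matrix is the special case of a deterministic, piecewise constant $b$.
\end{proof}

The next lemma uses the dyadic decomposition of Rademacher and Menshov. It is an elementary relative of the matrix Carleson embedding theorem \citep[see][]{NPTV}. No independence between $M$ and $b$ is required.

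\begin{lemma}\label{lem:dyadic}
Let $(M_r)_{0\le r\le T}$ be a continuous square integrable martingale in $\HH$ with $M_0=0$. Let $b$ be an $\HH$-valued process with $\int_0^Tb_r\otimes b_r\,dr\preceq\gamma^2\mathrm{Id}$ and $\|b_r\|_F\le\gamma$. Then, with $\ell=\lceil\log_2T\rceil$,
\[
\E\int_0^T\langle M_r,b_r\rangle^2dr\le(\ell+1)^2\gamma^2\,\E\|M_T\|_F^2 .
\]
\end{lemma}

\begin{proof}
For $r<T$ let $r_j=2^j\lfloor r/2^j\rfloor$. Then $r_\ell=0$, and
\[
M_r=(M_r-M_{r_0})+\sum_{j=0}^{\ell-1}(M_{r_j}-M_{r_{j+1}}).
\]
By the Cauchy--Schwarz inequality it suffices to bound the contribution of each of these $\ell+1$ terms by $\gamma^2\E\|M_T\|_F^2$. The first term contributes at most $\gamma^2\sum_{t=1}^T\E\|M_t-M_{t-1}\|_F^2=\gamma^2\E\|M_T\|_F^2$.

The term with index $j$ is either zero or the increment $M(\mathcal I)$ of $M$ over a dyadic interval $\mathcal I\subseteq[0,T]$ of length $2^j$. Summing over all such intervals, we have on every path
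\[
\int_0^T\langle M_{r_j}-M_{r_{j+1}},b_r\rangle^2dr\le\sum_{\mathcal I}\int_0^T\langle M(\mathcal I),b_r\rangle^2dr\le\gamma^2\sum_{\mathcal I}\|M(\mathcal I)\|_F^2 .
\]
By orthogonality of the increments, the last sum has mean at most $\E\|M_T\|_F^2$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\rho_0$ be an invertible state, and let $\mathcal E\subseteq\HH$ be a subspace orthogonal to $\rho_0$, of sufficiently large dimension $D$. Put $\mathcal K=\{\Delta\in\mathcal E:\|\Delta\|\le1/2\}$ and $F(\Delta)=\tau((d\rho_\Delta)^k)$. Assume the following.
\begin{itemize}
\item[(i)] On $\mathcal K$, we have $F\le C$, and the Hessian of $F$ is at least $h\,\mathrm{Id}$.
\item[(ii)] $\E\|\Pi_{\mathcal E}A\|_F^2\le\beta$ for every random rank-one projection $A$ with mean $\rho_0$.
\item[(iii)] $\gamma^2\le\eta^2D/(200T\beta)$, and $G\sim\mathcal N(0,\gamma^2\mathrm{Id})$ on $\mathcal E$ satisfies $\|G\|\le1/2$ with probability at least $0.99$.
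\end{itemize}
If there is an $\eps$-accurate adaptive protocol with $n$ copies and $\eps\le1$, then $\eps\gtrsim h\gamma^2\sqrt D$.
\end{lemma}

\begin{proof}
Run the experiment of Proposition~\ref{prop:sim} with $\Delta=G$. Call it a success if $\Delta\in\mathcal K$ and the output is within $\eps$ of $S_k(\rho_\Delta)$. Success has probability at least $0.99(2/3-0.02)\ge0.64$. Given the output, it requires $F(\Delta)$ to lie in a fixed interval of length $O(\eps)$, because $F\le C$.

By (ii), (iii) and Markov's inequality, the operator $J$ in \eqref{eq:post} has trace at most $D/(2\gamma^2)$ with probability at least $0.99$. Fix such a transcript. Then $J$ has $D'\ge D/2$ eigenvalues that are at most $\gamma^{-2}$. So the posterior covariance dominates $\frac{\gamma^2}2\Pi_{\mathcal E'}$ for a subspace $\mathcal E'$ of dimension $D'$. Under the posterior we can therefore write
\[
\Delta=X+\frac{\gamma}{\sqrt2}\,\chi\,\omega
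\]
with independent $X,\chi,\omega$. Here $X$ is Gaussian, $\omega$ is uniform on the unit sphere of $\mathcal E'$, and $\chi$ is a chi variable with $D'$ degrees of freedom multiplied by a random sign.

Fix $X$ and $\omega$, and let $\varphi(x)=F(X+\gamma x\omega/\sqrt2)$ on the interval where the argument belongs to $\mathcal K$. By (i), $\varphi''\ge h\gamma^2/2$. Consider the two parts of this interval where $x\ge\sqrt{D'}/2$ and where $x\le-\sqrt{D'}/2$. Values of $\varphi'$ on different parts differ by at least $h\gamma^2\sqrt{D'}/2$. Hence $|\varphi'|\ge h\gamma^2\sqrt{D'}/4$ throughout one of the parts, which may be empty.

The density of $\chi$ is bounded by $1$, so this part contributes $O(\eps/(h\gamma^2\sqrt D))$ to the probability of success. The other part contributes at most $1/2$. The event $|\chi|<\sqrt{D'}/2$ has probability at most $0.01$ for large $D$. Altogether,
\[
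0.64\le0.01+0.5+0.01+\frac{C\eps}{h\gamma^2\sqrt D},
\]
which proves the lemma.
\end{proof}

\end{document}
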